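\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\usepackage[british]{babel}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\H{{\rm H}}
\def\Vol{{\rm Vol}\,}
\def\xb{\overline{X}}

\begin{document}
\title[]{A sharp Reilly inequality for the whole spectrum of Euclidean submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among closed Euclidean submanifolds of dimension $n$ and any codimension whose mean curvature is at most $1$, we prove that the unit sphere is the only minimiser of the spectral zeta function $\sum_{j\geqslant1}\lambda_j^{-s}$, for every $s>n/2$. This comes from a monotonicity formula for a generating series of the spectrum, which links Reilly's bound on $\lambda_1$ to Almgren's bound on the volume. We deduce a Reilly inequality for the mean of the first $k$ eigenvalues, with the asymptotically optimal constant. When only the $L^2$-norm of the mean curvature is known, a comparison with the sphere still holds up to a factor $2$, in every dimension and codimension.
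\end{abstract}

\maketitle

\section{Introduction}

In all that follows, $M$ is a closed, connected manifold of dimension $n\geqslant2$, endowed with the metric induced by a smooth immersion $X:M\to\R^N$ of any codimension. We write $v_M$ for its volume, $\Delta$ for its non-negative Laplacian, and $0=\lambda_0^M<\lambda_1^M\leqslant\cdots$ for its eigenvalues, repeated according to multiplicity. The mean curvature vector $\H$ is normalised by $\Delta X=n\H$, so that $|\H|=1$ on the unit sphere $\S^n$. We put $\|\H\|_2^2=\frac1{v_M}\int_M|\H|^2dv$ and $\|\H\|_\infty=\max|\H|$.
\bigskip

Reilly \cite{Re} proved that
\begin{equation}\label{reilly}
\lambda_1^M\leqslant n\|\H\|_2^2\leqslant n\|\H\|_\infty^2,
\end{equation}
and Almgren \cite{Al} proved that
\begin{equation}\label{almgren}
v_M\|\H\|_\infty^n\geqslant\Vol\S^n
\end{equation}
(see \cite{CM} for the version with $\|\H\|_2$). By Weyl's law, \eqref{almgren} is a statement about $\lambda_j^M$ as $j\to\infty$. So both ends of the spectrum of $M$ lie below those of the round sphere with the same mean curvature. Our purpose is to compare the two spectra in between.

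Aubry and Grosjean \cite{AG} did this for hypersurfaces that nearly achieve equality in the first inequality of \eqref{reilly}. They showed that the spectrum of the sphere then asymptotically appears in that of $M$, and that it may come with many other eigenvalues. Without pinching, sharp bounds are known for means of the first $n$ positive eigenvalues \cite{IM,Ch,CG}. El Soufi, Harrell and Ilias \cite{EHI} proved that $\lambda_k^M\leqslant C(n,k)\|\H\|_\infty^2$ for every $k$ and asked for the best constant. Harrell and Stubbe \cite{HS2} then obtained the right growth $k^{2/n}$, with a constant larger than that of the sphere.

We define the \emph{degrees} $d_j\geqslant0$ of $M$ and their generating series by
$$\lambda_j^M=d_j(d_j+n-1)\|\H\|_\infty^2,\qquad P_M(q)=\sum_{j\geqslant0}q^{d_j}\quad(0<q<1).$$
For a round sphere, the $d_j$ are the degrees of the homogeneous, harmonic polynomials of $\R^{n+1}$, and the series is $P_{\S^n}(q)=(1+q)(1-q)^{-n}$.

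\begin{theorem}\label{main}
The quotient $P_M/P_{\S^n}$ is non-decreasing on $(0,1)$. For every $q\in(0,1)$ we have
\begin{equation}\label{twosided}
\frac{1+q}{(1-q)^n}\leqslant\sum_{j\geqslant0}q^{d_j}\leqslant\frac{v_M\|\H\|_\infty^n}{\Vol\S^n}\,\frac{1+q}{(1-q)^n}.
\end{equation}
Equality holds on either side for some $q$ if and only if $X$ is an isometry onto a round $n$-sphere.
\end{theorem}

The theorem needs no pinching and no bound on the second fundamental form, the volume or the codimension. As $q\to0$, the lower bound gives $\lambda_1^M\leqslant n\|\H\|_\infty^2$. As $q\to1$, it gives a new, spectral proof of \eqref{almgren}. For minimal submanifolds of a sphere, the upper bound also follows from the heat kernel comparison of Cheng, Li and Yau \cite{CLY}. The lower bound and the monotonicity seem to be new even in that case.

Let $\zeta_M(s)=\sum_{j\geqslant1}(\lambda_j^M)^{-s}$ be the spectral zeta function of $M$. As in \cite{AG}, the symbol $\tau(\varepsilon|n,\dots)$ stands for a quantity that depends only on its arguments and tends to $0$ with $\varepsilon$.

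\begin{corollary}\label{zeta}
Let $\|\H\|_\infty=1$ and $s>n/2$. Then
$$\zeta_M(s)\geqslant\zeta_{\S^n}(s),$$
with equality only for the unit sphere. If moreover $\zeta_M(s)\leqslant(1+\varepsilon)\zeta_{\S^n}(s)$, then $|\lambda_j^M-\lambda_j^{\S^n}|\leqslant\tau(\varepsilon|n,s,j)$ for every $j$.
\end{corollary}

Thus pinching the zeta function leaves no room for the extra eigenvalues that occur when only $\lambda_1$ is pinched. The corollary can be seen as an extrinsic counterpart, in the opposite direction, of the B\'erard--Gallot comparison of heat traces in positive Ricci curvature \cite{BG}.
\medskip

The proof of Theorem \ref{main} uses the matrices of the multiplications by $X$ and by $\H$ in a basis of eigenfunctions. The first matrix satisfies two classical sum rules \cite{HS1,Ha,EHI}, on which the bounds of \cite{EHI,HS2} rest. We add two rules for the second matrix, one of which expresses that $\H$ is normal to $M$. We then combine the four rules with weights depending on the eigenvalue, in such a way that each pair of eigenfunctions contributes a non-negative quadratic form. The difficulty is that the total must vanish on the sphere for every $q$. Our weights were suggested by the Falk--Bruch inequality \cite{FB}, applied to the harmonic oscillator on a minimal cone.
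\medskip

The same argument can be cut off at the $k$-th eigenvalue. It then gives the asymptotically sharp answer to the question of \cite{EHI} for means of eigenvalues. We put $w_n=(n!/2)^{2/n}$, so that $\lambda_k^{\S^n}\sim w_nk^{2/n}$.

\begin{theorem}\label{means}
For every $k\geqslant2$ we have, with $\varepsilon_k=C(n)k^{-1/n}\log k$,
$$\frac1k\sum_{j<k}\lambda_j^M\leqslant(1+\varepsilon_k)\frac{n}{n+2}\,w_nk^{2/n}\|\H\|_\infty^2,\qquad
\lambda_k^M\leqslant(1+\varepsilon_k)\frac{n+4}{n+2}\,w_nk^{2/n}\|\H\|_\infty^2.$$
\end{theorem}

The error $\varepsilon_k$ does not depend on $M$, and the sphere shows that the constant $\frac n{n+2}w_n$ is optimal. The constant of \cite{HS2} is $\frac{n^2(n+4)}{4(n+2)}$. It is three times larger for $n=2$, and the ratio tends to $e^2/4$ as $n\to\infty$. For a single eigenvalue, our bound is asymptotically optimal up to the factor $\frac{n+4}{n+2}$.

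We expect that the lower bound in \eqref{twosided} remains true when the degrees are defined with $\|\H\|_2$, but we have not proved it. For this norm, which is the one used in \cite{AG}, we obtain a comparison that loses at most a factor $2$.

\begin{theorem}\label{Ltwo}
If $\|\H\|_2=1$, then for every $t>0$ we have
$$\sum_{j\geqslant0}e^{-t\sqrt{\lambda_j^M+n^2/4}}\geqslant\Bigl(2\sinh\frac t2\Bigr)^{-n}\geqslant\frac12\sum_{j\geqslant0}e^{-t\sqrt{\lambda_j^{\S^n}+n^2/4}}.$$
\end{theorem}

Finally, some summation over the spectrum is necessary, because the comparison is false term by term.

\begin{example}\label{ellipsoid}
A slightly flattened ellipsoid of revolution in $\R^{n+1}$ satisfies $\lambda_{n+1}^M>n\|\H\|_2^2$. For $n\geqslant4$, it even satisfies $\lambda_{n+1}^M>n\|\H\|_\infty^2=\lambda_{n+1}^{\S^n}\|\H\|_\infty^2$.
\end{example}
\bigskip

Section \ref{rules} contains the sum rules, with short proofs of the Reilly and Harrell--Stubbe inequalities. The estimates for a pair of eigenvalues are established in Section \ref{pairs}, from an elementary lemma proved in the appendix. Theorems \ref{main}, \ref{means} and \ref{Ltwo} are proved in Sections \ref{pmain}, \ref{pmeans} and \ref{pLtwo}. Section \ref{ex} treats Example \ref{ellipsoid} and minimal cones. The letter $C$ denotes a positive constant that depends only on $n$, unless other arguments are shown, and whose value may vary.

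\section{Some commutator identities}\label{rules}

\subsection{Four sum rules}
Let $V$ be a smooth function on $M$. Let $(f_j)_{j\geqslant0}$ be real eigenfunctions of $L=\Delta+V$, with eigenvalues $\lambda_j$, that form an orthonormal basis of $L^2(M,dv)$. We put
$$\delta_{ij}=\lambda_i-\lambda_j,\qquad X_{ij}=\int_MXf_if_j\,dv,\qquad \H_{ij}=\int_M\H f_if_j\,dv,\qquad h_j=\int_M|\H|^2f_j^2\,dv.$$
The vectors $X_{ij},\H_{ij}\in\R^N$ are symmetric in $(i,j)$, and $\delta_{ij}$ is antisymmetric.

\begin{lemma}\label{sumrules}
For every $j$ we have
\begin{align}
\sum_i\delta_{ij}|X_{ij}|^2&=n,&\sum_i\delta_{ij}^2|X_{ij}|^2&=4\int_M|\nabla f_j|^2dv+n^2h_j,\label{r12}\\
\sum_i\delta_{ij}\langle X_{ij},\H_{ij}\rangle&=nh_j,&\sum_i|\H_{ij}|^2&=h_j.\label{r34}
\end{align}
\end{lemma}

\begin{proof}
We view $\nabla f_j$ as a vector of $\R^N$ and consider
$$Y_j=L(Xf_j)-XLf_j=n\H f_j-2\nabla f_j.$$
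The coefficients of $Y_j$, $Xf_j$ and $\H f_j$ in the basis $(f_i)$ are $\delta_{ij}X_{ij}$, $X_{ij}$ and $\H_{ij}$. By Parseval's identity, the four sums are the integrals of $\langle Y_j,Xf_j\rangle$, $|Y_j|^2$, $\langle Y_j,\H f_j\rangle$ and $|\H f_j|^2$. Since $\H$ is normal and $\nabla f_j$ is tangent, the last three have the stated values. For the first one, an integration by parts and the formula $\frac12\Delta|X|^2=n\langle\H,X\rangle-n$ give
$$\int_M\langle Y_j,Xf_j\rangle\,dv=\int_M\Bigl(n\langle\H,X\rangle-\frac12\Delta|X|^2\Bigr)f_j^2\,dv=n.\qedhere$$
\end{proof}

We also have $\sum_i|X_{ij}|^2\leqslant\max|X|^2$. By the Cauchy--Schwarz inequality and Weyl's law, all the double series below therefore converge absolutely.

\subsection{The Reilly inequality}\label{subreilly}
Take $V=0$ and $j=0$. Then $h_0=\|\H\|_2^2$, and \eqref{r12} gives
$$\sum_i\lambda_i(\lambda_i-\lambda_1)|X_{i0}|^2=n\bigl(n\|\H\|_2^2-\lambda_1\bigr).$$
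This proves \eqref{reilly}. It also shows that if $\lambda_1=n\|\H\|_2^2$, then the components of $X-\xb$ belong to the eigenspace of $\lambda_1$, where $\xb$ is the centre of mass of $M$.

\subsection{The Harrell--Stubbe inequality}
We recall the proof of an inequality of Yang type \cite{EHI,HS2}. Take $V=0$ and $\|\H\|_\infty=1$, and put
$$x_j=\lambda_j+\frac{n^2}4,\qquad p_j=(z-x_j)_+,\qquad R(z)=\sum_jp_j^2.$$
We have $h_j\leqslant1$ and $|p_j-p_i|\leqslant|\delta_{ij}|$. Using \eqref{r12} and symmetrising in $(i,j)$, we find
$$\sum_j(4x_jp_j-np_j^2)\geqslant\frac12\sum_{i,j}(p_i+p_j)\,\delta_{ij}\bigl(\delta_{ij}-(p_j-p_i)\bigr)|X_{ij}|^2\geqslant0.$$
As $x_jp_j=zp_j-p_j^2$, this reads
\begin{equation}\label{HS}
(n+4)R(z)\leqslant4z\sum_j(z-x_j)_+=2zR'(z).
\end{equation}
In particular, $z^{-2-n/2}R(z)$ is non-decreasing.

\section{Two-point estimates}\label{pairs}

No geometry is involved in this section. We fix $t>0$ and put
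$$T=\tanh\frac t2,\qquad\kappa=\frac{\sinh t-t}{\sinh t+t}\in(0,1).$$
We introduce the following functions of $b>0$:
$$\phi=\frac bT\tanh\frac{tb}2,\qquad\varrho=\frac{b^2}{\phi},\qquad\alpha=\varrho-1,\qquad\beta=\kappa(\phi-1),\qquad\gamma=\alpha-\beta.$$

\begin{lemma}\label{elem}
We have
\begin{equation}\label{e1}
2\kappa\leqslant(1+\kappa)T^2,\qquad\kappa\leqslant T^2,\qquad(1+\kappa)^2T^2\leqslant4\kappa,
\end{equation}
and, for every $b>0$,
\begin{align}
2\varrho\gamma&\geqslant(1-\kappa)\alpha^2,\label{e2}\\
\kappa\alpha^2+2(1+\kappa)T^2\gamma&\geqslant T^2\beta^2.\label{e3}
\end{align}
In particular $\gamma\geqslant0$.
\end{lemma}

\subsection{The sharp estimate}
For $\sigma>0$, $\delta\in\R$ and $x,y\in\R^N$, we define
$$F_\sigma(\delta;x,y)=\frac{|\delta x-y|^2}{4\sigma}-\frac{1-\kappa}{2T}\,\delta|x|^2-\frac\kappa T\,\delta\langle x,y\rangle+\Bigl(\kappa\sigma+\frac{(1+\kappa)T}2\Bigr)|y|^2.$$

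\begin{proposition}\label{key}
Let $\sigma,\sigma'>0$ and $\delta=\sigma'^2-\sigma^2$. For all $x,y\in\R^N$ we have
$$e^{-t\sigma}F_\sigma(\delta;x,y)+e^{-t\sigma'}F_{\sigma'}(-\delta;x,y)\geqslant0.$$
\end{proposition}

\begin{proof}
The left-hand side is a sum over the components of $x$ and $y$, so we may take $x,y\in\R$. The case $\sigma=\sigma'$ is clear, and by symmetry we may assume $\sigma<\sigma'$. We put
$$a=\sigma'+\sigma,\qquad b=\sigma'-\sigma,\qquad\omega=\frac{a+T\phi}{a^2-b^2},\qquad\ell=a-T\phi.$$
Then $\delta=ab$. Since $0<T\phi<b<a$, we have $\ell>0$ and $\omega\geqslant1/\ell$.

Let $Q$ be the left-hand side divided by $e^{-ta/2}\cosh(tb/2)$. This division replaces $e^{-t\sigma}$ and $e^{-t\sigma'}$ by $c_+=1+T\phi/b$ and $c_-=1-T\phi/b$. As $4\sigma\sigma'=a^2-b^2$, we have
\begin{equation}\label{cpm}
\frac{c_+}{4\sigma}+\frac{c_-}{4\sigma'}=\omega,\qquad\frac{c_+}{4\sigma}-\frac{c_-}{4\sigma'}=\frac{a\omega-1}b,\qquad c_+\sigma+c_-\sigma'=\ell.
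\end{equation}
It follows that
$$Q=\bigl(a^2b^2\omega-(1-\kappa)a\phi\bigr)x^2-2a\bigl(a\omega-1+\kappa\phi\bigr)xy+\bigl(\omega+\kappa\ell+(1+\kappa)T\bigr)y^2.$$
The terms that contain $\omega$ add up to $\omega(y-b^2x)^2+(a+T\phi)(b^2x^2-2xy)$. We put $\xi=\phi x$ and $\eta=y-\xi$, so that $y-b^2x=\eta-\alpha\xi$. Collecting the multiples of $a$, we get
$$Q=\omega(\eta-\alpha\xi)^2+a\Bigl(\kappa\eta^2+\frac\gamma\phi\xi^2\Bigr)+T\bigl(\varrho\xi^2-2\xi y+(1-\beta)y^2\bigr).$$
We now substitute $a=\ell+T\phi$ and $y=\xi+\eta$, which gives
$$Q=\omega(\eta-\alpha\xi)^2+\ell\Bigl(\kappa\eta^2+\frac\gamma\phi\xi^2\Bigr)+T\bigl((1+\kappa)\eta^2-2\beta\xi\eta+2\gamma\xi^2\bigr).$$
Since $\omega\geqslant1/\ell$ and $\gamma\geqslant0$, we obtain
$$Q\geqslant\Bigl(\frac1\ell+\ell\kappa+(1+\kappa)T\Bigr)\eta^2-2\Bigl(\frac\alpha\ell+T\beta\Bigr)\xi\eta+\Bigl(\frac{\alpha^2}\ell+2T\gamma\Bigr)\xi^2.$$
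In this quadratic form the coefficient of $\eta^2$ is positive, and the determinant equals
$$\frac T\ell\bigl(2\varrho\gamma-(1-\kappa)\alpha^2\bigr)+\bigl(\kappa\alpha^2+2(1+\kappa)T^2\gamma-T^2\beta^2\bigr)+2\ell\kappa T\gamma.$$
The three terms are non-negative by Lemma \ref{elem}.
\end{proof}

Equality holds when $|\sigma'-\sigma|=1$ and $x=y$. These are exactly the terms that occur on the unit sphere.

\subsection{An estimate with a single weight}
For Theorem \ref{Ltwo}, we need a form in which all the terms that produce $h_j$ depend on $\sigma$ in the same way. We define
$$G_\sigma(\delta;x,y)=\frac1{4\sigma}\Bigl(\delta^2|x|^2+\frac\kappa{T^2}\bigl(n^2|y|^2-2n\delta\langle x,y\rangle\bigr)\Bigr)-\frac{1-\kappa}{2T}\,\delta|x|^2.$$

\begin{proposition}\label{key2}
Proposition \ref{key} also holds with $G$ in place of $F$.
\end{proposition}

\begin{proof}
We keep the reductions and the notation of the previous proof. By \eqref{cpm}, the quantity to be estimated is
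$$\bigl(a^2b^2\omega-(1-\kappa)a\phi\bigr)x^2+\frac\kappa{T^2}\bigl(n^2\omega y^2-2na(a\omega-1)xy\bigr).$$
Its minimum over $y$ is $a^2b^2\omega Ex^2$, where
$$E=1-\frac{1-\kappa}{a\omega\varrho}-\frac\kappa{T^2}\Bigl(\frac{a\omega-1}{b\omega}\Bigr)^2.$$
Put $w=tb/2$, and define $\vartheta>0$ by $\tanh\vartheta=b/a$. Let $b'=2(w+\vartheta)/t$. The addition formulae and the monotonicity of $\sinh w/w$ give
$$\frac{a\omega-1}{b\omega}=\tanh(w+\vartheta),\qquad
\frac1{a\omega\varrho}=\frac t{2T}\,\frac{\sinh w}{w\cosh\vartheta\cosh(w+\vartheta)}\leqslant\frac t{2T}\,\frac{\tanh(w+\vartheta)}{w+\vartheta}=\frac1{\varrho(b')}.$$
Since $\tanh^2(w+\vartheta)=T^2\phi(b')/\varrho(b')$, we conclude that $E\geqslant\gamma(b')/\varrho(b')\geqslant0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pmain}

The degrees are invariant under scaling, so we assume $\|\H\|_\infty=1$. We take $V=0$ and put
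$$\sigma_j=d_j+\frac{n-1}2=\sqrt{\lambda_j+\frac{(n-1)^2}4}\geqslant\frac12,\qquad Z(t)=\sum_je^{-t\sigma_j}.$$
Note that $\delta_{ij}=\sigma_i^2-\sigma_j^2$. On $\S^n$, the function $Z$ and its logarithmic derivative are given by
$$Z_*(t)=\frac{2\cosh(t/2)}{(2\sinh(t/2))^n},\qquad m(t)=-\frac{Z_*'(t)}{Z_*(t)}=\frac n{2T}-\frac T2.$$
For $q=e^{-t}$, we have $P_M(q)/P_{\S^n}(q)=Z(t)/Z_*(t)$.

\begin{lemma}\label{row}
For every $j$ we have $\sum_iF_{\sigma_j}(\delta_{ij};X_{ij},\H_{ij})\leqslant(1+\kappa)\bigl(\sigma_j-m(t)\bigr)$.
\end{lemma}

\begin{proof}
By Lemma \ref{sumrules}, the sum equals
$$\frac{\lambda_j}{\sigma_j}-\frac{n(1-\kappa)}{2T}+B_jh_j,\qquad\text{where}\quad B_j=\frac{(n-1)^2}{4\sigma_j}+\kappa\sigma_j+\frac{(1+\kappa)T}2-\frac{n\kappa}T.$$
For $h_j=1$, this expression is exactly $(1+\kappa)(\sigma_j-m(t))$. Since $h_j\leqslant1$, it suffices to check that $B_j\geqslant0$. The first two terms of $B_j$ add up to at least $(n-1)\sqrt\kappa$, so \eqref{e1} gives
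$$B_j\geqslant(n-1)\Bigl(\sqrt\kappa-\frac\kappa T\Bigr)+\frac{(1+\kappa)T^2-2\kappa}{2T}\geqslant0.\qedhere$$
\end{proof}

We multiply the inequality of Lemma \ref{row} by $e^{-t\sigma_j}$ and sum over $j$. The terms $(i,j)$ and $(j,i)$ have a non-negative sum by Proposition \ref{key}, hence
$$0\leqslant\sum_{i,j}e^{-t\sigma_j}F_{\sigma_j}(\delta_{ij};X_{ij},\H_{ij})\leqslant-(1+\kappa)\bigl(Z'(t)+m(t)Z(t)\bigr).$$
So $Z/Z_*$ is non-increasing in $t$, which is the announced monotonicity in $q$. As $t\to\infty$, this quotient tends to $1$ because $M$ is connected. As $t\to0$, it tends to $v_M/\Vol\S^n$ by Weyl's law. This proves \eqref{twosided}.

Suppose that equality holds on one side of \eqref{twosided} for some $q$. Then $Z/Z_*$ is constant on an interval, so it is identically $1$ by analyticity. Hence $M$ has the spectrum of $\S^n$, and in particular $\lambda_1=n$ with multiplicity $n+1$. By \eqref{reilly} we get $\|\H\|_2=1$, that is $|\H|\equiv1$. By Section \ref{subreilly}, the components of $X-\xb$ belong to the eigenspace of $\lambda_1$. Therefore $X-\xb=\H$ has length $1$ and takes its values in a subspace of dimension $n+1$. So $X$ is a Riemannian covering of a unit $n$-sphere, and it is an isometry since $n\geqslant2$. The converse is clear.\qed

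\begin{proof}[Proof of Corollary \ref{zeta}]
Let $\nu>0$ be the convolution of $t^{s-1}/\Gamma(s)$ and $t^{s-1}e^{-(n-1)t}/\Gamma(s)$ on $(0,\infty)$. For $d>0$ we have $\bigl(d(d+n-1)\bigr)^{-s}=\int_0^\infty e^{-td}\nu(t)\,dt$. Both zeta functions are finite for $s>n/2$, so
$$\zeta_M(s)-\zeta_{\S^n}(s)=\int_0^\infty\Bigl(\frac{Z(t)}{Z_*(t)}-1\Bigr)P_{\S^n}(e^{-t})\,\nu(t)\,dt.$$
The inequality and its equality case now follow from Theorem \ref{main}.

Assume that $\zeta_M(s)\leqslant(1+\varepsilon)\zeta_{\S^n}(s)$. Keeping only the integral over $[t/2,t]$ and using the monotonicity, we get $1\leqslant Z(t)/Z_*(t)\leqslant1+C(n,s,t)\varepsilon$ for every $t>0$. Along any sequence of submanifolds with $\varepsilon\to0$, the series $P_M$ thus converges pointwise to $P_{\S^n}$. By the continuity theorem for Laplace transforms \cite[Section XIII.1]{Fe}, the number of degrees $d_j\leqslant x$ converges to the corresponding number for $\S^n$ whenever $x$ is not an integer. Hence $\lambda_j^M\to\lambda_j^{\S^n}$ for every $j$.
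\end{proof}

\section{Proof of Theorem \ref{means}}\label{pmeans}

We keep the normalisation and the notation of Section \ref{pmain}. A priori, the lower bound in \eqref{twosided} could be due to a huge number of very large eigenvalues. We first show that this is not the case.

\begin{lemma}\label{trunc}
If $k\geqslant1$ and $t\sigma_k\geqslant1$, then $Z_k(t)=\sum_{j<k}e^{-t\sigma_j}$ satisfies
$$Z_k(t)\geqslant\Bigl(1-\frac{Ck\sigma_k^2}{d_k}\,e^{-td_k}\Bigr)Z_*(t).$$
\end{lemma}

\begin{proof}
We multiply the inequality of Lemma \ref{row} by $e^{-t\sigma_j}$ and sum over $j<k$. The terms with $i<k$ have a non-negative sum, as before. For $i\geqslant k$ we have $\delta_{ij}\geqslant0$, and Proposition \ref{key} gives
\begin{align*}
-e^{-t\sigma_j}F_{\sigma_j}(\delta_{ij};X_{ij},\H_{ij})&\leqslant e^{-t\sigma_i}F_{\sigma_i}(-\delta_{ij};X_{ij},\H_{ij})\\
&\leqslant e^{-t\sigma_k}\Bigl(\frac{\delta_{ij}}{2T}|X_{ij}|^2+2\delta_{ij}^2|X_{ij}|^2+(\sigma_k+3)|\H_{ij}|^2\Bigr).
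\end{align*}
Here we used $\sigma_i\geqslant\frac12$, $\kappa\leqslant T\leqslant1$, and the fact that $\sigma e^{-t\sigma}$ decreases for $\sigma\geqslant\sigma_k$.

By antisymmetry and \eqref{r12}, we have $\sum_{j<k\leqslant i}\delta_{ij}|X_{ij}|^2=nk$. The two other sums are bounded by $k(4\lambda_k+n^2)$ and by $k$. Since $\frac1{2T}\leqslant\frac12+\frac1t\leqslant2\sigma_k$, we obtain
$$Z_k'(t)+m(t)Z_k(t)\leqslant Ck\sigma_k^2e^{-t\sigma_k}.$$
As $Z_*(t)\geqslant e^{-t(n-1)/2}$, this gives $(Z_k/Z_*)'\leqslant Ck\sigma_k^2e^{-td_k}$ for all $t\geqslant1/\sigma_k$. We conclude by integrating from $t$ to $\infty$, where $Z_k/Z_*$ tends to $1$.
\end{proof}

Recall that $x_j=\lambda_j+n^2/4$. We put
$$z=x_k,\qquad\bar x=\frac1k\sum_{j<k}x_j,\qquad W=\frac{R(z)}{z^{2+n/2}}>0,\qquad W_*=\frac{16}{n!\,(n+2)(n+4)}.$$
It is enough to prove that
\begin{equation}\label{goal}
\bar x\leqslant(1+\varepsilon_k)\frac n{n+2}\,w_nk^{2/n}.
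\end{equation}
Indeed, \eqref{HS} reads $(n+4)R(z)\leqslant4kz(z-\bar x)$. Since $R(z)\geqslant k(z-\bar x)^2$, it implies $z\leqslant\frac{n+4}n\bar x$, so the second inequality of the theorem follows from \eqref{goal}. The same bound gives $x_k\leqslant(1+\frac4n)^kx_0$ by induction, so we may assume that $k$ is larger than any given constant $C$. We may also assume that $z\geqslant\frac n{n+2}w_nk^{2/n}$, because otherwise \eqref{goal} is obvious.

Using \eqref{HS} again and maximising over $y>0$, we get
\begin{equation}\label{legendre}
\bar x\leqslant\max_{y>0}\Bigl(y-\frac{(n+4)W}{4k}\,y^{1+n/2}\Bigr)=\frac n{n+2}\,w_n\Bigl(\frac{kW_*}W\Bigr)^{2/n}.
\end{equation}
It remains to bound $W$ from below. We choose
$$t=\frac{(n+3)\log z}{2\sqrt z}\leqslant Ck^{-1/n}\log k,\qquad\psi(y)=e^{-t\sqrt y},$$
so that $\psi(z)=z^{-(n+3)/2}$. We have $k\leqslant Cz^{n/2}$, $\sigma_j\leqslant\sqrt{x_j}\leqslant\sigma_j+\frac12$ and $d_k\geqslant\sqrt z-\frac n2$. For $k$ large we also have $t\leqslant1$ and $t\sigma_k\geqslant1$. Lemma \ref{trunc} then gives
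\begin{equation}\label{lower}
\sum_{j<k}\psi(x_j)\geqslant e^{-t/2}\Bigl(1-\frac Cz\Bigr)Z_*(t)\geqslant\frac2{t^n}(1-Ct).
\end{equation}

On the other hand, $\psi(x)=\frac12\int_0^\infty(y-x)_+^2|\psi'''(y)|\,dy$. The sum $\sum_{j<k}(y-x_j)_+^2$ is at most $Wy^{2+n/2}$ for $y\leqslant z$, by the monotonicity that follows \eqref{HS}. It is at most $ky^2$ for $y\geqslant z$. Integrations by parts give
$$\frac12\int_0^\infty y^{2+n/2}|\psi'''|\,dy=\frac2{W_*t^n},\qquad\frac k2\int_z^\infty y^2|\psi'''|\,dy\leqslant k(1+t\sqrt z)^2\psi(z)\leqslant C.$$
Hence $\sum_{j<k}\psi(x_j)\leqslant2t^{-n}W/W_*+C$. Comparing with \eqref{lower}, we find $W\geqslant(1-Ct)W_*$. By \eqref{legendre}, this proves \eqref{goal}.\qed

\section{Proof of Theorem \ref{Ltwo}}\label{pLtwo}

The numbers $h_j$ are no longer bounded by $1$. We turn them into derivatives with respect to a coupling constant, and we let this constant vary with $t$. This device is adapted from Stubbe's proof of the sharp Lieb--Thirring inequalities \cite{St,HS2}. For $0\leqslant g<n^2/4$, the operator
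$$L_g=\Delta+\frac{n^2}4+g\bigl(|\H|^2-1\bigr)$$
is positive. We now write $\sigma_j^2$ for its eigenvalues, with $\sigma_j>0$, and we put $Z(t,g)=\sum_je^{-t\sigma_j}$. Since $\|\H\|_2=1$, the constant test function shows that the lowest eigenvalue is at most $n^2/4$. Hence
\begin{equation}\label{ground}
Z(t,g)\geqslant e^{-nt/2}.
\end{equation}
By analytic perturbation theory \cite[Chapter VII]{Ka}, the eigenpairs can be labelled so as to be analytic in $g$, and then $\partial_g\sigma_j^2=h_j-1$. These derivatives are bounded uniformly in $j$. By Weyl's law, $Z$ is of class $\mathcal C^1$ and
$$\partial_tZ=-\sum_j\sigma_je^{-t\sigma_j},\qquad\partial_gZ=-\frac t2\sum_j\frac{h_j-1}{\sigma_j}\,e^{-t\sigma_j}.$$

We put $\sigma_*=\frac n{2T}$ and $g_*=\frac{n^2}4\bigl(1-\frac\kappa{T^2}\bigr)$. By \eqref{e1}, we have $0\leqslant g_*<n^2/4$. We apply Lemma \ref{sumrules} to $L_g$, for which $\int_M|\nabla f_j|^2dv=\sigma_j^2-\frac{n^2}4-g(h_j-1)$. This gives
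\begin{align*}
\sum_iG_{\sigma_j}(\delta_{ij};X_{ij},\H_{ij})&=\sigma_j-(1-\kappa)\sigma_*-\kappa\frac{\sigma_*^2}{\sigma_j}+(g_*-g)\frac{h_j-1}{\sigma_j}\\
&\leqslant(1+\kappa)(\sigma_j-\sigma_*)+(g_*-g)\frac{h_j-1}{\sigma_j},
\end{align*}
because $\sigma_*^2/\sigma_j\geqslant2\sigma_*-\sigma_j$. We multiply by $e^{-t\sigma_j}$, sum over $j$ and use Proposition \ref{key2}. We obtain
\begin{equation}\label{pde}
\partial_tZ+\frac{2(g_*-g)}{(1+\kappa)t}\,\partial_gZ+\frac n{2T}\,Z\leqslant0.
\end{equation}

Fix $t_0>0$, and let $g(t)$ be the solution on $[t_0,\infty)$ of the linear equation
$$g'=\frac{2(g_*-g)}{(1+\kappa)t},\qquad g(t_0)=0.$$
Like $g_*$, it stays in $[0,n^2/4)$. By \eqref{pde}, the function $\bigl(2\sinh\frac t2\bigr)^nZ(t,g(t))$ is non-increasing. By \eqref{ground}, it is bounded below by $(1-e^{-t})^n$, which tends to $1$. So its value at $t_0$ is at least $1$, and this is the first inequality of the theorem.

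On $\S^n$, the function $Z$ does not depend on $g$. Hence $\bigl(2\sinh\frac t2\bigr)^nZ$ is non-increasing on $(0,\infty)$, and it tends to $2$ as $t\to0$ by Weyl's law. This is the second inequality.\qed

\section{Some examples}\label{ex}

\subsection{Example \ref{ellipsoid}}
Let $M_\varepsilon$ be the ellipsoid $x_1^2+\dots+x_n^2+(1-\varepsilon)^{-2}x_{n+1}^2=1$, and write $z=x_{n+1}$ on $\S^n$. Then $M_\varepsilon$ is the radial graph of $1-\varepsilon z^2+O(\varepsilon^2)$. Up to $O(\varepsilon^2)$, its metric is $1-2\varepsilon z^2$ times the round one, and $|\H|=1+\frac\varepsilon n\bigl(2-(n+2)z^2\bigr)$. The means of $z^2$ and $z^4$ on $\S^n$ are $\frac1{n+1}$ and $\frac3{(n+1)(n+3)}$. Therefore
$$\|\H\|_2^2=1+\frac{2\varepsilon}{n+1}+O(\varepsilon^2),\qquad\|\H\|_\infty^2=1+\frac{4\varepsilon}n+O(\varepsilon^2).$$
The eigenvalue $n$ of $\S^n$ splits into $n+1$ branches. Their derivatives at $\varepsilon=0$ are the critical values, on linear functions $f$, of the quotient
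$$\frac{\int_{\S^n}z^2\bigl(n^2f^2-(n-2)|\nabla f|^2\bigr)dv}{\int_{\S^n}f^2dv}.$$
Taking $f=z$, we get $\lambda_{n+1}^{M_\varepsilon}\geqslant n\bigl(1+\frac{2(n+1)}{n+3}\varepsilon\bigr)+o(\varepsilon)$ as $\varepsilon\to0^+$. The coefficient $\frac{2(n+1)}{n+3}$ exceeds $\frac2{n+1}$ for all $n\geqslant2$, and it exceeds $\frac4n$ for $n\geqslant4$.

\subsection{Minimal cones}
Let $M$ be minimal in the unit sphere of $\R^N$. Then $|\H|\equiv1$, so the two norms of $\H$ agree, and Theorems \ref{main} and \ref{means} hold with $\|\H\|_2$. The functions $r^{d_j}f_j$ form a basis of the homogeneous harmonic functions of non-negative degree on the cone over $M$, so $P_M$ is their Poincar\'e series. Theorem \ref{main} says that this series is at least that of $\R^{n+1}$, with equality only for a flat cone. It also says that the ratio of the two series increases from $1$ to the density of the cone at its vertex.

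\appendix
\section{Proof of Lemma \ref{elem}}

We have
$$\frac{2\kappa}{1+\kappa}=1-\frac t{\sinh t},\qquad\frac{4\kappa}{(1+\kappa)^2}=1-\frac{t^2}{\sinh^2t},\qquad T^2=1-\frac1{\cosh^2(t/2)}.$$
The bounds $\tanh\frac t2\leqslant\frac t2\leqslant\sinh\frac t2$ give $\cosh^{-2}\frac t2\leqslant\frac t{\sinh t}\leqslant\cosh^{-1}\frac t2$. This proves the first and the third inequality of \eqref{e1}. The second follows from the first, since $\kappa<1$.

Next, the function
$$y\coth^2\sqrt y=y+\frac y{\sinh^2\sqrt y}=y+\prod_{l\geqslant1}\Bigl(1+\frac y{l^2\pi^2}\Bigr)^{-2}$$
is convex on $(0,\infty)$, because each factor of the product is log-convex. As $\varrho=Tb\coth\frac{tb}2$, it follows that $\varrho^2$ is a convex function of $b^2$. At $b=1$, its value is $1$ and its derivative with respect to $b^2$ is $1-\frac t{\sinh t}=\frac{2\kappa}{1+\kappa}$. It lies above its tangent, so $(1+\kappa)\varrho^2\geqslant1-\kappa+2\kappa b^2$. Since $b^2=\varrho\phi$, we get
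$$2\varrho\gamma-(1-\kappa)\alpha^2=(1+\kappa)\varrho^2-2\kappa\varrho\phi-(1-\kappa)\geqslant0,$$
which is \eqref{e2}.

Finally, put $\theta=\frac{1+\kappa}2\in(\frac12,1)$. Then \eqref{e2} reads $\gamma\geqslant(1-\theta)\alpha^2/\varrho$, and \eqref{e1} gives $\kappa\geqslant\theta^2T^2$. So \eqref{e3} will follow from
\begin{equation}\label{last}
\theta^2\alpha^2+4\theta\gamma\geqslant\beta^2.
\end{equation}
The functions $\phi$ and $\varrho$ are increasing and take the value $1$ at $b=1$.

If $b\geqslant1$, then $\varrho\geqslant1$ and $0\leqslant\beta=\alpha-\gamma\leqslant\alpha\bigl(\theta+\frac{1-\theta}\varrho\bigr)$. Hence
$$\beta^2\leqslant\theta^2\alpha^2+\Bigl(2\theta+\frac{1-\theta}\varrho\Bigr)\frac{(1-\theta)\alpha^2}\varrho\leqslant\theta^2\alpha^2+4\theta\gamma.$$
If $b<1$, then $\alpha<0$ and $\beta\geqslant-\kappa$, so $4\theta+\alpha+\beta\geqslant2+\alpha\geqslant2\varrho$. Since $\beta^2=\alpha^2-\gamma(\alpha+\beta)$, we get
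$$\theta^2\alpha^2+4\theta\gamma-\beta^2=\gamma(4\theta+\alpha+\beta)-(1-\theta^2)\alpha^2\geqslant\bigl(2(1-\theta)-(1-\theta^2)\bigr)\alpha^2\geqslant0.$$
This proves \eqref{last} in both cases.\qed

\end{document}
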